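\documentclass[reqno,oneside]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eee}{{\rm e}}
\newcommand{\mm}{{\tt m}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Normal}{\mathcal N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Breakdown of propagation of chaos: a short proof]{Why does propagation of chaos break down in the Curie-Weiss model? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $k$ of the $N$ spins of a non-critical Curie-Weiss model, where $k\to\infty$ and $k/N\to\alpha\in[0,1]$. Jalowy, Kabluchko, L\"owe and Marynych~\cite{JKLM} found the limiting total variation distance between the law of the number of positive spins among them and a binomial law, or a mixture of two binomial laws if two phases coexist. We give a short proof of their theorem for the full range of parameters. It needs no local limit theorem, no Stirling approximation and no prior limit theorem for the model. We write the Gibbs measure as a reweighted product measure and pass to the limit in the weight, using the central limit theorem and Chernoff's bound for independent coin tosses.
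\end{abstract}

\maketitle

\section{Introduction}
In the Curie-Weiss model of a ferromagnet, any two of $N$ spins interact with the same strength. At inverse temperature $\beta>0$ and in an external field $h\in\R$, a configuration $\sigma\in\{-1,+1\}^N$ has the Gibbs probability
\begin{equation}\label{eq:Gibbs}
\mu_N(\sigma):=\frac{1}{Z_N}\exp\left(\frac{\beta N}{2}m_N^2+hNm_N\right),\qquad m_N:=\frac1N\sum_{i=1}^N\sigma_i,
\end{equation}
where $Z_N$ makes the total mass equal to one. Background can be found in the books~\cite{Ellis,FV}, and the fluctuations of the magnetization $m_N$ are described in~\cite{ENR}.

The typical values of $m_N$ solve the mean-field equation
\begin{equation}\label{eq:tanh}
z=\tanh(\beta z+h).
\end{equation}
For $h\geq0$ let $\mm=\mm(\beta,h)$ be its largest solution, and for $h<0$ let $\mm(\beta,h):=-\mm(\beta,-h)$. Then $|\mm|<1$, and $\mm=0$ exactly when $h=0$ and $\beta\leq1$. We exclude the critical point $(\beta,h)=(1,0)$ throughout. What remains is the \emph{one-phase regime}, in which $h\neq0$ or $\beta<1$, and the \emph{two-phase regime}, in which $h=0$ and $\beta>1$. We abbreviate
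$$
p:=\frac{1+\mm}{2},\qquad b:=\beta(1-\mm^2).
$$
In both regimes $0<b<1$; see Lemma~\ref{lem:rate}.

\subsection{Propagation of chaos and the main result}
Let $\mathcal P_k$ count the positive spins among $\sigma_1,\ldots,\sigma_k$. If these spins were independent with mean $\mm$, then $\mathcal P_k$ would have the binomial law $\Bin(k,p)$. One says that chaos propagates if the true law $\mu_N\circ\mathcal P_k^{-1}$ is close to $\Bin(k,p)$ or, in the two-phase regime, to the average of $\Bin(k,p)$ and $\Bin(k,1-p)$. Ben Arous and Zeitouni~\cite{BAZ} proved that this happens whenever $k=o(N)$.

The following theorem covers blocks of linear size as well. We write $d_{TV}(P,Q):=\sup_A|P(A)-Q(A)|$ for the total variation distance, $\Normal(0,{\tt v}^2)$ for the centred Gaussian law with variance ${\tt v}^2$, and
$$
D({\tt v}_1^2,{\tt v}_2^2):=d_{TV}\left(\Normal(0,{\tt v}_1^2),\Normal(0,{\tt v}_2^2)\right).
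$$

\begin{theorem}[{Jalowy, Kabluchko, L\"owe and Marynych~\cite[Theorem~1.1]{JKLM}}]\label{thm:main}
Suppose that $k=k(N)\in\{1,\ldots,N\}$ satisfies
\begin{equation}\label{eq:k}
k\to\infty\quad\text{and}\quad k/N\to\alpha\in[0,1],\qquad N\to\infty,
\end{equation}
and set
\begin{equation}\label{eq:Delta}
\Delta:=D\left(\frac{1-\mm^2}{4}\left(1+\frac{\alpha b}{1-b}\right),\frac{1-\mm^2}{4}\right)=D\left(1+\frac{\alpha b}{1-b},1\right).
\end{equation}
If $h\neq0$ or $0<\beta<1$, then
\begin{equation}\label{eq:claim1}
\lim_{N\to\infty}d_{TV}\left(\mu_N\circ\mathcal P_k^{-1},\Bin(k,p)\right)=\Delta.
\end{equation}
If $h=0$ and $\beta>1$, then
\begin{equation}\label{eq:claim2}
\lim_{N\to\infty}d_{TV}\left(\mu_N\circ\mathcal P_k^{-1},\tfrac12\Bin(k,p)+\tfrac12\Bin(k,1-p)\right)=\Delta.
\end{equation}
In particular, the limit is zero if and only if $k=o(N)$.
\end{theorem}

The two expressions in~\eqref{eq:Delta} agree because $d_{TV}$ is invariant under scaling. The case $h=0$, $\beta<1$, which is listed separately in~\cite{JKLM}, is~\eqref{eq:claim1} with $p=1/2$ and $\Delta=D\big(\frac{1-\beta+\alpha\beta}{4(1-\beta)},\frac14\big)$.

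The proof in~\cite{JKLM}, the only one we know of, starts from local limit theorems for $m_N$. These are partly quoted and partly derived from Stirling's formula and the sharp asymptotics of $Z_N$. The law of $\mathcal P_k$ is then written as a hypergeometric mixture and approximated by beta-binomial laws, for which a further local limit theorem is proved. Finally, the local estimates are summed.

None of these steps is needed for Theorem~\ref{thm:main}. The reason is that $\mu_N$ is the law of independent spins with mean $\mm$, reweighted by $\eee^{b\zeta^2/2}$, where $\zeta$ is their standardized sum. If $\zeta$ is standard Gaussian, this weight raises its variance to $1/(1-b)$ and does not affect anything independent of $\zeta$. The standardized sum of the first $k$ spins has correlation close to $\sqrt\alpha$ with $\zeta$, so its variance becomes $\alpha/(1-b)+(1-\alpha)$, as in~\eqref{eq:Delta}. Since the total variation distance is an expectation involving only the weight, the ordinary central limit theorem makes this argument rigorous once the weights are shown to be uniformly integrable.

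\begin{remark}
The ingredients are classical. Recentring the product measure at the minimizer of the free energy, and then combining the central limit theorem with an integrability estimate, is the method behind the Laplace approximations of Martin-L\"of~\cite{ML} and Bolthausen~\cite{Bolthausen}. The Gibbs measure is compared with this product measure in~\cite{BAZ} in terms of relative entropy, and by Ghosal and Mukherjee~\cite{GM} in terms of contiguity. Diaconis and Freedman~\cite{DF} obtained total variation limits for blocks of linear size from likelihood ratios, in the setting of i.i.d.\ variables conditioned on their sum. Our contribution is the observation that these ideas give all of Theorem~\ref{thm:main} without any local estimate.

Among the later works, \cite{JKL} approximates general mean-field measures on finite sets by mixtures of product measures, using Stirling's formula and Laplace's method. The critical point is treated in~\cite{GLS} by means of hypergeometric mixtures and unimodality. In~\cite{JLT}, the likelihood ratio of a block is expanded via the Hubbard-Stratonovich transformation, which gives sharp entropy asymptotics for $h=0$ and $\beta\leq1$ in the range of $k$ where chaos propagates.
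\end{remark}

Section~\ref{sec:weight} introduces the weights and states their uniform integrability. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The integrability is proved in Section~\ref{sec:ui}, with the help of a calculus lemma from Section~\ref{sec:aux}.

\section{The Gibbs measure as a reweighted product measure}\label{sec:weight}

Flipping all spins replaces $(h,\mm,\mathcal P_k)$ by $(-h,-\mm,k-\mathcal P_k)$. We therefore assume from now on that $h\geq0$, so that $\mm\geq0$.

Let $\nu_N$ be the law of $N$ independent spins with mean $\mm$, and let $\E$ denote the corresponding expectation. By~\eqref{eq:tanh} we have $\artanh\mm=\beta\mm+h$, so $\nu_N(\sigma)$ is proportional to $\exp((\beta\mm+h)Nm_N)$. Completing the square in~\eqref{eq:Gibbs} gives
\begin{equation}\label{eq:tilt}
\mu_N(\sigma)=C_N\exp\left(\frac{\beta N}{2}(m_N-\mm)^2\right)\nu_N(\sigma),
\end{equation}
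where $C_N$ does not depend on $\sigma$. If there are two phases, $\nu_N$ describes only the positive one, and we cut off the other. Thus, let $\chi:=1$ in the one-phase regime and $\chi(x):=(1+\sgn x)/2$ in the two-phase regime, with $\sgn0=0$. Define
\begin{equation}\label{eq:W}
W_N:=\chi(m_N)\exp\left(\frac{\beta N}{2}(m_N-\mm)^2\right),\qquad \mu_N^+(\sigma):=\frac{W_N(\sigma)}{\E W_N}\,\nu_N(\sigma).
\end{equation}
By~\eqref{eq:tilt}, $\mu_N^+=\mu_N$ in the one-phase regime. In the two-phase regime we have $\mu_N(-\sigma)=\mu_N(\sigma)$ and $\chi(x)+\chi(-x)=1$. Hence $\mu_N^+=2\chi(m_N)\mu_N$ and
\begin{equation}\label{eq:sym}
\mu_N(\sigma)=\tfrac12\left(\mu_N^+(\sigma)+\mu_N^+(-\sigma)\right).
\end{equation}

We need just one estimate, which is proved in Section~\ref{sec:ui}.

\begin{proposition}\label{prop:ui}
There is $q>1$ such that $\sup_N\E W_N^q<\infty$. In particular, the weights $W_N$ are uniformly integrable.
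\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first compute the limit for $\mu_N^+$, in both regimes at once.

\begin{proposition}\label{prop:limit}
Under~\eqref{eq:k}, we have $\E W_N\to(1-b)^{-1/2}$ and
$$
d_N:=d_{TV}\left(\mu_N^+\circ\mathcal P_k^{-1},\Bin(k,p)\right)\to\Delta,\qquad N\to\infty.
$$
\end{proposition}

\begin{proof}
{\sc Step 1: The distance in terms of the weight.} Put
$$
\xi_N:=\frac{\sum_{i=1}^{k}(\sigma_i-\mm)}{\sqrt{k(1-\mm^2)}},\qquad \eta_N:=\frac{\sum_{i=k+1}^{N}(\sigma_i-\mm)}{\sqrt{N(1-\mm^2)}}.
$$
These variables are independent under $\nu_N$. They determine $m_N$, and hence $W_N$, through
\begin{equation}\label{eq:split}
\sqrt N(m_N-\mm)=\sqrt{1-\mm^2}\left(\sqrt{k/N}\,\xi_N+\eta_N\right).
\end{equation}
Under $\nu_N$ the law of $\mathcal P_k$ is $\Bin(k,p)$, and by~\eqref{eq:W},
$$
\mu_N^+(\mathcal P_k=j)=\frac{\E[W_N\mid\mathcal P_k=j]}{\E W_N}\,\nu_N(\mathcal P_k=j),\qquad j=0,\ldots,k.
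$$
Conditioning on $\mathcal P_k$ is the same as conditioning on $\xi_N$. Therefore
\begin{equation}\label{eq:dN}
d_N=\frac12\,\E\left|\frac{\E[W_N\mid\xi_N]}{\E W_N}-1\right|.
\end{equation}

\vspace{2mm}
\noindent
{\sc Step 2: Passage to the limit.} Let $\xi$ and $\eta$ be independent standard Gaussian variables. By the central limit theorem, $\xi_N$ converges in law to $\xi$, and $\eta_N$ to $\sqrt{1-\alpha}\,\eta$. (For $\alpha=1$ the latter holds because $\E\eta_N^2=1-k/N\to0$.)

The right-hand side of~\eqref{eq:dN} and the law of $W_N$ depend only on the law of the pair $(\xi_N,\eta_N)$. We may thus use the quantile coupling, that is, Skorokhod's representation on the line~\cite[Theorem~25.6]{Billingsley}, for each coordinate. It realizes $\xi_N$ as a function of $\xi$ and $\eta_N$ as a function of $\eta$, in such a way that both convergences hold almost surely. We continue to write $\E$ for the expectation, and define $m_N$ and $W_N$ by~\eqref{eq:split} and~\eqref{eq:W}. Then $m_N\to\mm$ almost surely. Since $\chi=1$ near $\mm$, we obtain
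$$
W_N\to W:=\eee^{b\zeta^2/2}\quad\text{almost surely},\qquad\text{where }\zeta:=\sqrt\alpha\,\xi+\sqrt{1-\alpha}\,\eta.
$$
By Proposition~\ref{prop:ui} the convergence also holds in $L^1$. In particular, $\E W_N\to\E W=(1-b)^{-1/2}$. As $\xi_N$ is a function of $\xi$ and $\eta_N$ is independent of $\xi$, we have $\E[W_N\mid\xi_N]=\E[W_N\mid\xi]$. This tends to $\E[W\mid\xi]$ in $L^1$, because conditional expectation is a contraction. Hence
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}d_N=\frac12\,\E\left|\frac{\E[W\mid\xi]}{\E W}-1\right|.
\end{equation}

\vspace{2mm}
\noindent
{\sc Step 3: Identification of the limit.} As in Step~1, the right-hand side of~\eqref{eq:limit} is the total variation distance between the laws of $\xi$ before and after reweighting by $W/\E W$. Write
$$
\xi=\sqrt\alpha\,\zeta+\sqrt{1-\alpha}\,\zeta',\qquad\text{where }\zeta':=\sqrt{1-\alpha}\,\xi-\sqrt\alpha\,\eta.
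$$
Before reweighting, $\zeta$ and $\zeta'$ are independent standard Gaussian variables. After reweighting, their joint density is proportional to $\exp(-(1-b)x^2/2-y^2/2)$. Then $\xi$ is centred Gaussian with variance
$$
\frac{\alpha}{1-b}+1-\alpha=1+\frac{\alpha b}{1-b},
$$
so the limit in~\eqref{eq:limit} equals $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\sc Case $h\neq0$ or $\beta<1$.} Here $\mu_N^+=\mu_N$, so~\eqref{eq:claim1} is contained in Proposition~\ref{prop:limit}.

\vspace{2mm}
\noindent
{\sc Case $h=0$ and $\beta>1$.} Let $S_k:=\sigma_1+\cdots+\sigma_k=2\mathcal P_k-k$. Both laws in~\eqref{eq:claim2} are symmetric about $k/2$, so the map $j\mapsto|2j-k|$ preserves the distance between them. By~\eqref{eq:sym}, this map sends the first law to $\mu_N^+\circ|S_k|^{-1}$. It sends both $\Bin(k,p)$ and $\Bin(k,1-p)$ to $\nu_N\circ|S_k|^{-1}$. The distance in~\eqref{eq:claim2} is therefore
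$$
d_{TV}\left(\mu_N^+\circ|S_k|^{-1},\nu_N\circ|S_k|^{-1}\right).
$$
Replacing $|S_k|$ by $S_k$ turns this quantity into $d_N$ and, by the triangle inequality, changes it by at most
$$
\nu_N(S_k<0)+\mu_N^+(S_k<0)=\nu_N(S_k<0)+\frac{\E\big[W_N\mathbf 1_{\{S_k<0\}}\big]}{\E W_N}.
$$
The first term tends to $0$ by the law of large numbers, since $\mm>0$ and $k\to\infty$. So does the second, because the $W_N$ are uniformly integrable and $\E W_N$ has a positive limit. Now~\eqref{eq:claim2} follows from Proposition~\ref{prop:limit}.
\end{proof}

\begin{remark}
In the one-phase regime the argument also gives the limit of the relative entropy. The likelihood ratios $L_N:=\E[W_N\mid\xi]/\E W_N$ converge in $L^1$ and are bounded in $L^q$, so $\E[L_N\log L_N]$ converges to its Gaussian counterpart. Thus the relative entropy of $\mu_N\circ\mathcal P_k^{-1}$ with respect to $\Bin(k,p)$ tends to $\frac12(r-\log(1+r))$, where $r:=\alpha b/(1-b)$. For $h=0$ this agrees with the saddle-point formula quoted in~\cite[Section~1]{JLT}.
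\end{remark}

\section{Proof of Proposition~\ref{prop:ui}}\label{sec:ui}

For $x\in[-1,1]$ let
$$
I(x):=\frac{1+x}{2}\log\frac{1+x}{1+\mm}+\frac{1-x}{2}\log\frac{1-x}{1-\mm},
$$
with $0\log0=0$. Chernoff's bound for coin tossing~\cite[Theorem~1]{Hoeffding} states that
\begin{equation}\label{eq:chernoff}
\nu_N(m_N\geq x)\leq\eee^{-NI(x)}\quad\text{for }x\in[\mm,1],\qquad \nu_N(m_N\leq x)\leq\eee^{-NI(x)}\quad\text{for }x\in[-1,\mm].
\end{equation}
For $|x|<1$ this is Markov's inequality applied to $\exp(\lambda Nm_N)$ with $\lambda=\artanh x-\artanh\mm$, and for $x=\pm1$ it holds with equality.

Let $J:=[-1,1]$ in the one-phase regime and $J:=[0,1]$ in the two-phase regime. By Lemma~\ref{lem:rate} below, there is $\gamma>\beta$ such that $I(x)\geq\gamma(x-\mm)^2/2$ on $J$. It follows that
$$
\nu_N\left(m_N\in J,\ |m_N-\mm|\geq t\right)\leq2\eee^{-\gamma Nt^2/2},\qquad t\geq0.
$$
Indeed, for each choice of sign, either $\mm\pm t\in J$ and~\eqref{eq:chernoff} applies with $x=\mm\pm t$, or the event $\{m_N\in J,\ \pm(m_N-\mm)\geq t\}$ is empty, because $J$ is an interval containing $\mm$.

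Given $s\geq1$, choose $t\geq0$ with $\eee^{\beta Nt^2/2}=s$. By~\eqref{eq:W}, $W_N\geq s$ implies $m_N\in J$ and $|m_N-\mm|\geq t$. Hence
$$
\nu_N(W_N\geq s)\leq2s^{-\gamma/\beta},\qquad s\geq1,
$$
for every $N$. This proves the proposition with any $q\in(1,\gamma/\beta)$.\qed

\section{An auxiliary result}\label{sec:aux}

\begin{lemma}\label{lem:rate}
Let $h\geq0$ and $(\beta,h)\neq(1,0)$, and let $I$ and $J$ be as in Section~\ref{sec:ui}. Then $b<1$, and there is $\gamma>\beta$ such that $I(x)\geq\gamma(x-\mm)^2/2$ for all $x\in J$.
\end{lemma}

\begin{proof}
The function $F(x):=I(x)-\beta(x-\mm)^2/2$ is continuous on $[-1,1]$. Using $\artanh\mm=\beta\mm+h$, we find
$$
F'(x)=\artanh x-\beta x-h\quad\text{for }|x|<1,\qquad F(\mm)=F'(\mm)=0.
$$
Note that $F'$ is strictly convex on $[0,1)$. If $\mm>0$, then $F'(0)\leq0=F'(\mm)$ forces $F'<0$ on $(0,\mm)$ and $F''(\mm)>0$. If $\mm=0$, then $F''(\mm)=1-\beta>0$ as well. Since $F''(\mm)=(1-b)/(1-\mm^2)$, this proves $b<1$. In both cases convexity gives $F'>0$ on $(\mm,1)$, and so $F>0$ on $[0,1]\setminus\{\mm\}$.

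Since $F'+h$ is odd, $F(-x)=F(x)+2hx$. In the one-phase regime we have $h>0$ or $\mm=0$, so this is positive for all $x\in(0,1]$. Thus $F>0$ on $J\setminus\{\mm\}$ in both regimes. The ratio $2F(x)/(x-\mm)^2$, extended by the value $F''(\mm)$ at $x=\mm$, is therefore continuous and positive on the compact interval $J$. Its minimum $c$ is positive, and we take $\gamma:=\beta+c$.
\end{proof}

\end{document}
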